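# The strongest long-range RKKY interaction across a tunneling junction out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ruderman-Kittel-Kasuya-Yosida (RKKY) interaction between two magnets in a biased junction is studied to all orders in the $s$-$d$ coupling, at any temperature, and for arbitrary barrier and layer profiles. Under a bias $V$, part of the exchange torque does not decay with the separation of the magnets. We show that this part is at most $(e|V|/4\pi)\max[\cos(\theta/2),\sin(\theta/2)]$ per ballistic channel, where $\theta$ is the angle between the magnets, and that the constant is optimal at every angle. The bound is approached by junctions whose current tends to zero. The torques on the two magnets then become equal and opposite and derive from an explicit energy, whose sign follows the polarity of the bias. For a kinetic model in which a fraction $\lambda$ of the spin polarization survives each passage between the magnets, we show that the optimal torque per transmitted electron is $(\hbar/2)\lambda/(1-\lambda)$.

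## I. INTRODUCTION

The RKKY interaction [1] couples localized spins through the conduction electrons of a metal. In layered structures it appears as the interlayer exchange coupling, which in equilibrium oscillates and decays with the thickness of the spacer [2,3].

Schwabe, Elliott and Wingreen [4] extended the interaction to a biased tunneling junction, at second order in the $s$-$d$ coupling $J$. They found that the bias can tune it between ferromagnetic (FM) and antiferromagnetic (AFM) coupling and lengthens its range, and that the energy of two slabs grows with their thickness. Berger [5] later argued that the associated torque is confined to thin layers.

Subsequent work has treated the torques to all orders in $J$ by scattering and Keldysh methods [6–10]. In particular, Edwards *et al.* [8] found that the exchange torque under bias tends in general to a nonzero constant for thick spacers. Haney, Heiliger and Stiles [11] concluded that its bias dependence is negligible in metallic spin valves at attainable currents. Resonant states can enhance the torques in short double-barrier structures [12,13], and a voltage can shift the equilibrium torque without driving a current [14]. Most recently, Walker, Durie and Umerski [15] obtained FM-AFM switching numerically in quantum-well trilayers, with an effect that depends strongly on the conductance.

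These studies evaluate the interaction for particular structures. To our knowledge, they leave open how strong a long-range interaction a given bias can produce, and how much current this requires. Our aim is to answer both questions for all planar single-band junctions with a ballistic spacer. We find the exact maximum of the long-range torque per volt and show that it can be approached at arbitrarily small current. When spin relaxation is added, we find the exact maximum per unit current. The scattering formulation and the existence of a long-range limit are known. The new results are the two bounds, their optimality, and the limiting interaction at vanishing current.

Sec. II defines the model, and Sec. III expresses the interaction through the reflection matrices of the magnets. The bounds are derived in Sec. IV, and junctions that saturate them are constructed in Sec. V. Sec. VI discusses the mechanism and its observability, and Sec. VII concludes.

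## II. THE MODEL

We set $\hbar=1$ and describe the motion along the junction by

$$H=-\frac{1}{2m}\partial_x^2+U(x)-h(x)\,\mathbf n(x)\cdot\boldsymbol\sigma .\tag{1}$$

The region $0<x<D$ is a nonmagnetic spacer with $U=h=0$. To its left and right lie blocks 1 and 2, of finite thickness, in which the unit vector $\mathbf n$ equals $\mathbf n_1$ and $\mathbf n_2$, respectively. These static directions enclose an angle $0<\theta<\pi$, and we put $\mathbf y=\mathbf n_1\times\mathbf n_2/\sin\theta$.

Within the blocks, $U$ and $h$ are arbitrary integrable functions, to which delta functions may be added. The potential $U$ includes all barriers and the potential drop caused by the bias. A slab of spins $S$ with density $\rho_{s\text{-}d}$ has $h=J\rho_{s\text{-}d}S/2$.

Beyond the blocks are nonmagnetic leads with band bottoms $U_L$ and $U_R$, and we assume $\min(U_L,U_R)\le0\le\max(U_L,U_R)$. The junction of Ref. [4] is included: the spacer is the metal layer on one side of the barrier, and the barrier belongs to the adjacent block. When $D$ varies, the blocks are displaced rigidly.

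The leads have Fermi functions $f_L$ and $f_R$, with a common temperature and $\mu_L-\mu_R=eV$. A scattering state of (1) with energy $z$, incident from lead $\alpha$, has the weight

$$w_\alpha(z)=f_\alpha(z)\quad\text{(1D)},\qquad w_\alpha(z)=\int\!\frac{d^2k_\parallel}{(2\pi)^2}\,f_\alpha\!\Big(z+\frac{k_\parallel^2}{2m}\Big)\quad\text{(3D)}.\tag{2}$$

In the planar 3D case all currents and energies are per unit area. Bound states may have any uniformly bounded weights. The bias enters our bounds through

$$W=\int_0^\infty(w_L-w_R)\,dz ,\tag{3}$$

whose integrand has the sign of $V$. In one dimension $|W|\le e|V|$. At zero temperature with $\mu_L,\mu_R>0$, one has $W=eV$ in 1D and $W=eVk_F^2/4\pi$ in 3D, where $k_F^2=m(\mu_L+\mu_R)$.

## III. EXPRESSION FOR THE RKKY INTERACTION

### A. Torques and spin currents

Ref. [4] evaluates the expectation value of the $s$-$d$ term. Out of equilibrium this need not generate the torques, so we work with the torques directly. Let $\mathbf j_L$, $\mathbf j$ and $\mathbf j_R$ be the spin currents in the left lead, the spacer and the right lead. The torques on the blocks are

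$$\boldsymbol\tau_1=\mathbf j_L-\mathbf j,\qquad \boldsymbol\tau_2=\mathbf j-\mathbf j_R,\qquad \boldsymbol\tau_i\cdot\mathbf n_i=0 .\tag{4}$$

If $t_{RL}$ is the $2\times2$ transmission matrix of the whole junction, unitarity gives (cf. Ref. [9])

$$\mathbf j_R=\int\!\frac{dz}{4\pi}(w_L-w_R)\,{\rm Tr}\,\boldsymbol\sigma\,t_{RL}t_{RL}^\dagger,\qquad I=e\!\int\!\frac{dz}{2\pi}(w_L-w_R)\,{\rm Tr}\,t_{RL}t_{RL}^\dagger ,\tag{5}$$

and the same expression for $\mathbf j_L$ with $t_{LR}$. Hence $|\mathbf j_{L}|,|\mathbf j_R|\le|I|/2e$, and (4) implies $|\mathbf j\cdot\mathbf n_i|\le|I|/2e$. With $\tau=\mathbf j\cdot\mathbf y$ it follows that

$$|\boldsymbol\tau_1+\tau\mathbf y|,\ |\boldsymbol\tau_2-\tau\mathbf y|\le\frac{|I|}{2e}\Big(1+\frac{2}{\sin\theta}\Big).\tag{6}$$

All other parts of the torques therefore vanish with the current. As in Refs. [2,15], we call $\tau$ the exchange torque and define the interaction energy as the work done against it,

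$$E_{\rm RK}(\theta)=-\int_0^\theta\tau\,d\theta' .\tag{7}$$

### B. The limit of large separation

For $z=k^2/2m>0$, a state in the spacer has the form $(m/k)^{1/2}(Ae^{ikx}+Be^{-ikx})$ and carries the spin current $(A^\dagger\boldsymbol\sigma A-B^\dagger\boldsymbol\sigma B)/2$. Seen from the spacer, block $i$ has the reflection matrix $R_i={\rm diag}(r_{i\uparrow},r_{i\downarrow})$ in the eigenbasis of $\mathbf n_i\cdot\boldsymbol\sigma$.

Put $M=R_1R_2$ and $\zeta=e^{2ikD}$. Summing the multiple reflections gives the occupation matrix of the right movers,

$$N_+=(1-\zeta M)^{-1}\,\Sigma\,(1-\zeta^*M^\dagger)^{-1},\qquad \Sigma=w_L(1-R_1R_1^\dagger)+w_RR_1(1-R_2R_2^\dagger)R_1^\dagger .\tag{8}$$

The matrix $N_-$ of the left movers follows by exchanging $1\leftrightarrow2$ and $L\leftrightarrow R$. These states contribute $\int dz\,{\rm Tr}\,\boldsymbol\sigma(N_+-N_-)/4\pi$ to $\mathbf j$.

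Fix $z_0>0$. At least one lead is open for all $z\ge z_0$. The transmission probabilities of its block are continuous, never vanish, and tend to one at high energy. Thus $\|R_1\|\|R_2\|\le\kappa<1$ for $z\ge z_0$, and the coefficient of $\zeta^n$ in $N_\pm$ is bounded by a constant times $\kappa^{|n|}(w_L+w_R)$.

By the Riemann-Lebesgue lemma, only the term $n=0$ survives the energy integration as $D\to\infty$. Appendix A shows that all states with $z<z_0$ contribute $O(\sqrt{z_0}+1/D)$, so we may then let $z_0\to0$.

The surviving term of $N_+$ is $\sum_{n\ge0}M^n\Sigma M^{\dagger n}$. We write this term and its counterpart for $N_-$ as $\frac12(w_L+w_R)+\frac12(w_L-w_R)X_\pm$. They are positive for all nonnegative weights, so $-1\le X_\pm\le1$. Substitution shows that $X_\pm$ are the unique solution of

$$1-X_+=R_1(1-X_-)R_1^\dagger,\qquad 1+X_-=R_2(1+X_+)R_2^\dagger .\tag{9}$$

This is the usual average over the round-trip phase [7,10]. With

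$$X_\pm=c_\pm+\mathbf s_\pm\cdot\boldsymbol\sigma,\qquad F=(\mathbf s_+-\mathbf s_-)\cdot\mathbf y,\qquad \mathcal T=c_+-c_- ,\tag{10}$$

the torque and the current converge to

$$\tau_\infty=\int_0^\infty\!\frac{dz}{4\pi}(w_L-w_R)\,F,\qquad I_\infty=e\int_0^\infty\!\frac{dz}{2\pi}(w_L-w_R)\,\mathcal T .\tag{11}$$

At finite $D$, $\tau_\infty$ is the nonoscillating part of the torque. We denote the corresponding energy (7) by $E_{\rm RK}^\infty$.

## IV. EVALUATION OF THE LARGEST POSSIBLE INTERACTION

### A. Maximum at fixed bias

We now bound $F$ over all reflection amplitudes. If one lead is closed, (9) is solved by $X_+=X_-=\pm1$, and $F=0$. Otherwise all $|r_{i\sigma}|<1$, and (9) gives $1-X_->0$ and $1+X_+>0$.

Let $X(\mathbf a)=c+\mathbf s\cdot\mathbf a$ denote the diagonal element of $X$ for spin along $\mathbf a$. Put $\Delta=X_+-X_-$ and $\bar X=(X_++X_-)/2=\bar c+\bar{\mathbf s}\cdot\boldsymbol\sigma$. For $\mathbf a=\pm\mathbf n_1$ and $\mathbf b=\pm\mathbf n_2$ define

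$$P_{\mathbf a}=1-\bar X(\mathbf a),\qquad Q_{\mathbf b}=1+\bar X(-\mathbf b),\qquad \xi_i=\tfrac12\big(|\mathbf s_+\times\mathbf n_i|+|\mathbf s_-\times\mathbf n_i|\big).$$

The diagonal elements of the first equation in (9) give $P_{\mathbf a}>0$ and

$$\frac{\Delta(\mathbf a)}{2P_{\mathbf a}}=\frac{1-|r_{1\mathbf a}|^2}{1+|r_{1\mathbf a}|^2}>0 .\tag{12}$$

Its off-diagonal element gives $|\mathbf s_+\times\mathbf n_1|=\rho\rho'|\mathbf s_-\times\mathbf n_1|$, where $\rho=|r_{1\uparrow}|$ and $\rho'=|r_{1\downarrow}|$. Since $(1+\rho^2)(1+\rho'^2)\ge(1+\rho\rho')^2$,

$$\frac{1-\rho\rho'}{1+\rho\rho'}\ge\frac{1-\rho^2\rho'^2}{(1+\rho^2)(1+\rho'^2)}=\frac12\left[\frac{1-\rho^2}{1+\rho^2}+\frac{1-\rho'^2}{1+\rho'^2}\right].$$

A block that transmits must therefore also remove transverse polarization:

$$|\mathbf s_-\times\mathbf n_1|^2-|\mathbf s_+\times\mathbf n_1|^2=4\xi_1^2\,\frac{1-\rho\rho'}{1+\rho\rho'}\ge\xi_1^2\sum_{\mathbf a}\frac{\Delta(\mathbf a)}{P_{\mathbf a}} .\tag{13}$$

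In the same way, the second equation in (9) gives $Q_{\mathbf b}>0$, $\Delta(-\mathbf b)>0$, and

$$|\mathbf s_+\times\mathbf n_2|^2-|\mathbf s_-\times\mathbf n_2|^2\ge\xi_2^2\sum_{\mathbf b}\frac{\Delta(-\mathbf b)}{Q_{\mathbf b}} .$$

The two blocks are linked by evaluating one trace in both spin bases. For any axis $\mathbf n$,

$$\tfrac12{\rm Tr}(X_+^2-X_-^2)=\sum_\pm\Delta(\pm\mathbf n)\bar X(\pm\mathbf n)+|\mathbf s_+\times\mathbf n|^2-|\mathbf s_-\times\mathbf n|^2 .$$

The choice $\mathbf n=\mathbf n_2$ bounds this trace from below, and the choice $\mathbf n=\mathbf n_1$ bounds it from above. Hence

$$\sum_{\mathbf b}\Delta(-\mathbf b)\Big[Q_{\mathbf b}-1+\frac{\xi_2^2}{Q_{\mathbf b}}\Big]\le\sum_{\mathbf a}\Delta(\mathbf a)\Big[1-P_{\mathbf a}-\frac{\xi_1^2}{P_{\mathbf a}}\Big].\tag{14}$$

On both sides the weights $\Delta$ are positive and sum to $2\mathcal T$, so the current drops out. There is thus a pair $\mathbf a,\mathbf b$ for which

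$$P_{\mathbf a}+Q_{\mathbf b}+\frac{\xi_1^2}{P_{\mathbf a}}+\frac{\xi_2^2}{Q_{\mathbf b}}\le2 .$$

Here $P_{\mathbf a}+Q_{\mathbf b}=2-\delta$, with $\delta=\bar{\mathbf s}\cdot(\mathbf a+\mathbf b)$. The Cauchy-Schwarz inequality then gives

$$(\xi_1+\xi_2)^2\le\delta(2-\delta).\tag{15}$$

Let $2\eta$ be the angle between $\mathbf a$ and $\mathbf b$, which is $\theta$ or $\pi-\theta$. Choose orthonormal vectors $\mathbf u,\mathbf v$ with

$$\mathbf a=\mathbf u\cos\eta+\mathbf v\sin\eta,\qquad \mathbf b=\mathbf u\cos\eta-\mathbf v\sin\eta ,\tag{16}$$

so that $\delta=2\bar s_u\cos\eta$. The vectors $\mathbf a'=\mathbf u\sin\eta-\mathbf v\cos\eta$ and $\mathbf b'=\mathbf u\sin\eta+\mathbf v\cos\eta$ are perpendicular to $\mathbf a$ and $\mathbf b$, respectively.

Consider the four plane vectors $(\mathbf s_\pm\cdot\mathbf a',\pm\mathbf s_\pm\cdot\mathbf y)$ and $(\mathbf s_\pm\cdot\mathbf b',\pm\mathbf s_\pm\cdot\mathbf y)$. Their lengths add up to $2(\xi_1+\xi_2)$, and their sum is $(4\bar s_u\sin\eta,\,2F)$. By the triangle inequality, $(\xi_1+\xi_2)^2\ge4\bar s_u^2\sin^2\eta+F^2$. Combined with (15), this yields

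$$F^2\le4\bar s_u\cos\eta-4\bar s_u^2=\cos^2\eta-(2\bar s_u-\cos\eta)^2\le\cos^2\eta .\tag{17}$$

Inserting (17) into (11) we obtain our first main result,

$$\boxed{\ |\tau_\infty|\le\frac{|W|}{4\pi}\,\max\Big(\cos\frac\theta2,\ \sin\frac\theta2\Big).\ }\tag{18}$$

It holds for every coupling strength, slab thickness, barrier shape, bias and temperature.

### B. Maximum at fixed current

The current does not appear in (18). It becomes relevant when spin is lost in the spacer, which we describe by a kinetic model added to (9). On each passage the charge is conserved and the polarization is multiplied by $\lambda=e^{-D/\ell}<1$, where $\ell$ is a relaxation length.

The matrices on the right-hand sides of (9) are then replaced by $X_\pm^\lambda=c_\pm+\lambda\mathbf s_\pm\cdot\boldsymbol\sigma$. The round-trip map is still a contraction that preserves $-1\le X\le1$. We use the mean of the spin currents at the two ends of the spacer, so that $F=\frac12(1+\lambda)(\mathbf s_+-\mathbf s_-)\cdot\mathbf y$.

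The diagonal elements $(X_+-X_-^\lambda)(\pm\mathbf n_1)$ and $(X_+^\lambda-X_-)(\pm\mathbf n_2)$ are nonnegative. The modified equations therefore imply

$$\mathbf s_+=\lambda K_1\mathbf s_-+\alpha_1\mathbf n_1,\qquad \mathbf s_-=\lambda K_2\mathbf s_++\alpha_2\mathbf n_2,\qquad|\alpha_i|\le\mathcal T .\tag{19}$$

Here $K_i$ leaves $\mathbf n_i$ fixed and acts on the perpendicular plane as a rotation times $|r_{i\uparrow}r_{i\downarrow}|\le1$.

For fixed $K_i$, the solution of (19) is linear in $(\alpha_1,\alpha_2)$, so $|F|$ is largest at a corner of the square $|\alpha_i|\le\mathcal T$. After scaling out $\mathcal T$, it suffices to consider the sources $\mathbf a=\pm\mathbf n_1$ and $\mathbf b=\pm\mathbf n_2$. The first equation in (19) then gives

$$\mathbf a\cdot(\mathbf s_+-\lambda\mathbf s_-)=1,\qquad |\mathbf s_+|^2-\lambda^2|\mathbf s_-|^2\le\mathbf a\cdot(\mathbf s_++\lambda\mathbf s_-).$$

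The second gives the same relations with $\mathbf a\to\mathbf b$ and $\mathbf s_+\leftrightarrow\mathbf s_-$.

In the frame (16), put $p=(\mathbf s_++\mathbf s_-)\cdot\mathbf u$, $q=(\mathbf s_+-\mathbf s_-)\cdot\mathbf v$ and $y=(\mathbf s_+-\mathbf s_-)\cdot\mathbf y$. We add the relations for the two blocks and use $|\mathbf s_+|^2+|\mathbf s_-|^2\ge(p^2+q^2+y^2)/2$. This gives

$$(1-\lambda)\,p\cos\eta+(1+\lambda)\,q\sin\eta=2,\tag{20}$$

$$(p-p_0)^2+(q-q_0)^2+y^2\le p_0^2+q_0^2,\qquad p_0=\frac{\cos\eta}{1-\lambda},\quad q_0=\frac{\sin\eta}{1+\lambda}.\tag{21}$$

The squared distance of $(p_0,q_0)$ from the line (20) is $1/\Lambda$, where $\Lambda=1+\lambda^2-2\lambda\cos2\eta$. Therefore

$$y^2\le p_0^2+q_0^2-\frac1\Lambda=\frac{4\lambda^2\sin^2\theta}{(1-\lambda^2)^2\Lambda}.\tag{22}$$

Taking the larger value over the two possible angles $\eta$ and restoring $\hbar$, we obtain our second main result,

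$$\boxed{\ |\tau_\infty|\le\frac{\hbar|I_\infty|}{2e}\,\frac{\lambda}{1-\lambda}\,\frac{\sin\theta}{\sqrt{1+\lambda^2-2\lambda|\cos\theta|}}\le\frac{\hbar|I_\infty|}{2e}\,\frac{\lambda}{1-\lambda}.\ }\tag{23}$$

The two bounds coincide at $|\cos\theta|=\lambda$. They increase with $\lambda$, so if $\lambda$ depends on energy or channel they hold with its largest value.

## V. OPTIMAL JUNCTIONS

### A. An exact solution

One family of blocks saturates both bounds. In their respective spin bases, let

$$R_1=e^{-i\psi\,\mathbf n_1\cdot\boldsymbol\sigma/2}\,{\rm diag}(\sqrt{1-g},\,1),\qquad R_2=e^{-i\psi\,\mathbf n_2\cdot\boldsymbol\sigma/2}\,{\rm diag}(1,\,\sqrt{1-g}),\tag{24}$$

with $0<g<1$. Block 1 transmits only spin along $\mathbf n_1$, and block 2 only spin along $-\mathbf n_2$. Each rotates the reflected spins by $\psi$. No spin state is totally reflected by both blocks, so the round-trip map is a contraction. The solution is thus unique and continuous in the $R_i$, for every $\lambda\le1$.

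We use the frame (16) with $\mathbf a=\mathbf n_1$, $\mathbf b=\mathbf n_2$ and $\eta=\theta/2$. A rotation by $\pi$ about $\mathbf u$, combined with $+\leftrightarrow-$ and $c\to-c$, interchanges the equations of the two blocks. Hence $c_\pm=\pm\mathcal T/2$ and $\mathbf s_\pm=s_u\mathbf u\pm s_v\mathbf v\pm s_y\mathbf y$. With $r=\lambda\sqrt{1-g}$, the equations of block 1 read

$$\begin{aligned}\mathcal T&=(1-\lambda)s_u\cos\eta+(1+\lambda)s_v\sin\eta,\\ 2\mathcal T&=g\,[\,1+\mathcal T/2-\lambda(s_u\cos\eta-s_v\sin\eta)\,],\\ s_u\sin\eta-s_v\cos\eta+is_y&=re^{i\psi}(s_u\sin\eta+s_v\cos\eta-is_y).\end{aligned}\tag{25}$$

With $Y=1+r^2+2r\cos\psi$, the last equation gives

$$s_v\cos\eta=\frac{1-r^2}{Y}\,s_u\sin\eta,\qquad s_y=\frac{2r\sin\psi}{Y}\,s_u\sin\eta .$$

Since $F=(1+\lambda)s_y$, the first equation then yields

$$\frac F{\mathcal T}=\frac{(1+\lambda)\,r\sin\psi\,\sin\theta}{(1-\lambda)Y\cos^2\eta+(1+\lambda)(1-r^2)\sin^2\eta}.\tag{26}$$

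For $\lambda<1$ we let $g\to0$. The denominator becomes $d_0+d_1\cos\psi$, with

$$d_0+d_1=(1-\lambda)(1+\lambda)^2,\qquad d_0-d_1=(1-\lambda)(1+\lambda^2-2\lambda\cos\theta).$$

The maximum of $\sin\psi/(d_0+d_1\cos\psi)$ is $(d_0^2-d_1^2)^{-1/2}$. This reproduces the first bound in (23) for $\theta\le\pi/2$.

For $\lambda=1$, the second equation in (25) gives

$$\mathcal T=\frac{2g\sin^2\eta}{2(2-g)\sin^2\eta+Y\cos^2\eta}\le g,\qquad F=\frac{2\sqrt{1-g}\,\sin\psi\,\sin\theta}{2(2-g)\sin^2\eta+Y\cos^2\eta}.\tag{27}$$

As $g\to0$ the current vanishes, while the torque tends to a finite value:

$$F\to\frac{t\sin\theta}{1+t^2\sin^2(\theta/2)},\qquad t=\tan\frac\psi2 .\tag{28}$$

At $t=1/\sin(\theta/2)$ this equals $\cos(\theta/2)$, which is the bound (18) for $\theta\le\pi/2$. For $\theta>\pi/2$ we interchange the two amplitudes of block 2. This amounts to $\theta\to\pi-\theta$, so both bounds are saturated at every angle.

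By (6), the torques on the two magnets become equal and opposite as $g\to0$, and their in-plane parts vanish. They derive from the energy obtained by integrating (28),

$$\boxed{\ E_{\rm RK}^\infty(\theta)=-\frac{W}{2\pi t}\,\ln\Big(1+t^2\sin^2\frac\theta2\Big),\qquad I_\infty\to0 .\ }\tag{29}$$

This interaction is independent of distance and depends on temperature only through $W$. For $t>0$ it is AFM when $V>0$ and FM when $V<0$.

Setting $t=2$ in (29), and integrating (18) over $\theta$, we find that the largest switching energy over all junctions satisfies

$$\frac{\ln5}{4\pi}\,|W|\le\sup\,|E_{\rm RK}^\infty(\pi)|\le\frac{2\sqrt2}{4\pi}\,|W| .\tag{30}$$

The blocks that maximize the torque depend on $\theta$, and we have not closed the remaining factor of about $1.8$ in (30).

### B. Realization by spins and barriers

It remains to show that (24) can be produced by the Hamiltonian (1). A phase common to both spins drops out of (9), so it need not be controlled.

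In one dimension, at low bias and temperature, each block can be a single $s$-$d$ spin with a nonmagnetic barrier behind it. Write the reflection amplitude of the barrier, referred to the position of the spin, as $(i+C)/(i-C)$. Here $kC$ is the logarithmic derivative of the wave function in the direction of the spacer. The strength and the distance of the barrier set the modulus and the phase of this amplitude, so $C$ can be any point of the lower half plane.

The spin, of strength $JS/2$, makes the logarithmic derivative jump. This gives

$$r_\sigma=\frac{i+C_\sigma}{i-C_\sigma},\qquad C_{\uparrow,\downarrow}=C\mp\gamma,\qquad\gamma=\frac{mJS}{k}.\tag{31}$$

Let $\gamma\to\infty$, adjusting the barrier so that $C_\uparrow$ stays fixed. Then $r_\uparrow$ is any chosen point of the open unit disk, while $r_\downarrow\to-1$. This is $R_1$ in (24) up to a common phase. Holding $C_\downarrow$ fixed instead gives $R_2$. The optimum is thus approached with the ingredients of Ref. [4], by placing a barrier behind each spin and taking strong coupling.

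At finite bias or temperature, and in planar 3D junctions, (24) must hold over a range of energies. Appendix B constructs such blocks. Equations (18), (23), (29) and (30) therefore retain their stated optimality in these cases too.

## VI. DISCUSSION

The mechanism behind (29) can be seen from the levels of the nearly closed spacer. They form two ladders of opposite spin, which move in opposite directions as $\theta$ changes. Each level exerts a torque of order $v_F/D$, and in equilibrium the two ladders nearly cancel.

Under bias, each level is occupied according to the ratio of its couplings to the two leads. This ratio differs between the ladders and stays finite as $g\to0$. The bias window contains of order $eVD/v_F$ levels, so the total torque is of order $eV$. Samuelsson *et al.* [16] found an analogous length-independent effect for the Josephson current carried by unequally populated Andreev levels.

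This also suggests why the effect follows the conductance in the single-barrier structures of Ref. [15]. If only one block becomes opaque, (9) gives $X_\pm\to-1$ or $X_\pm\to1$, and $F\to0$. If both become opaque at comparable rates, $F$ can stay near its maximum.

The bounds also limit the growth with slab thickness found in Ref. [4]. By (5), (6) and (18), the torques at large separation are bounded independently of the thickness. Appendix A extends this to every $D>0$ at zero temperature, in agreement with Berger's argument [5].

For an estimate, take $k_F=1.26\times10^{10}\,{\rm m}^{-1}$ as in Ref. [4] and $V=10$ mV. The two sides of (30) are then $2.6$ and $4.6\ {\rm mJ/m^2}$, compared with a typical equilibrium coupling of $0.24\ {\rm mJ/m^2}$ [11]. The current density of the junction (24) is at most $g\times4.9\times10^{12}\,{\rm A/m^2}$. With relaxation and $D/\ell=10^{-2}$, (23) shows that a torque of $1\ {\rm mJ/m^2}$ requires at least $3\times10^{10}\,{\rm A/m^2}$.

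These figures are ideal limits. The limit $D\to\infty$ is taken at fixed blocks, before $g\to0$. The dwell time $D/gv_F$ must remain short compared with the times for inelastic scattering, for scattering between channels, and for motion of the magnets. A clean single-channel wire appears the most favorable setting. Channel mixing and electron-electron correlations lie outside our derivation.

## VII. CONCLUSION

We have determined, to all orders in the $s$-$d$ coupling, the largest long-range exchange torque that a bias can produce across a ballistic single-band junction. The optimum (18) is approached at vanishing current, where the nonequilibrium RKKY interaction becomes conservative and takes the form (29). In a kinetic model of spin relaxation, the current required for a given torque is fixed exactly by (23). The optimal constant for the switching energy, which lies in the interval (30), remains open.

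## APPENDIX A: CONTRIBUTION OF THE LOW-LYING STATES

Let $\phi$ be a state of energy $z\le z_0$, with $z_0>0$. Put $\chi=\sin(\pi x/D)$ and let $\|\cdot\|$ be the $L^2$ norm on the spacer. Multiplying $-\phi''=2mz\phi$ by $\chi^2\phi^\dagger$ and integrating gives

$$\|\chi\phi'\|^2\le2mz_0\|\phi\|^2+2\|\chi\phi'\|\,\|\chi'\phi\| ,$$

and hence $\|\chi\phi'\|^2\le4(mz_0+\pi^2/D^2)\|\phi\|^2$.

The spin current $\mathbf j_\phi={\rm Im}(\phi^\dagger\boldsymbol\sigma\phi')/2m$ is constant in the spacer. Averaging it with the weight $\chi^2$ gives

$$|\mathbf j_\phi|\le\frac2m\sqrt{mz_0+\pi^2/D^2}\;\frac{\|\phi\|^2}{D}.\tag{A1}$$

As a quadratic form, $H\ge-\partial_x^2/4m-C_0$, with some $C_0>0$ independent of $D$ and $\theta$. Since the inverse is operator monotone,

$$\Theta(z_0-H)\le\frac{z_0+2C_0}{H+2C_0}\le\frac{z_0+2C_0}{C_0-\partial_x^2/4m}.$$

The density of all states below $z_0$ is therefore at most $2(z_0+2C_0)\sqrt{m/C_0}$. Summing (A1) with weights at most $w_{\max}$ yields

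$$|\mathbf j_{z\le z_0}|\le\frac{4w_{\max}(z_0+2C_0)}{\sqrt{mC_0}}\sqrt{mz_0+\pi^2/D^2}.\tag{A2}$$

This is the estimate used in Sec. III B. The same energies contribute only $O(z_0)$ to (11), and to the current (5), since the transmission is at most 2 and vanishes for $z<0$.

For slabs with bounded $U$ and $h$, the constant $C_0$ does not depend on the thickness. At zero temperature we may choose $z_0$ above all occupied states. Then (A2), (4) and (5) bound both torques uniformly in the thickness, at every $D>0$.

## APPENDIX B: BLOCKS WITH PRESCRIBED REFLECTION

We use a special case of the Faddeev-Marchenko characterization of scattering data [17]. Let $r(k)$ be smooth and compactly supported away from $k=0$, with $r(-k)=r(k)^*$ and $|r|<1$. Then $r$ is the reflection amplitude of a real potential $U(x)$ without bound states, with $\int(1+|x|)|U|\,dx<\infty$.

Take target amplitudes $r_\uparrow,r_\downarrow$ from (24), with their moduli reduced by an arbitrarily small amount. Choose a compact energy window in $z>0$. Let $\varphi(k)$ be smooth and compactly supported in $k>0$, with $0\le\varphi\le1$ and $\varphi=1$ on the window. Applying the theorem to

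$$r_\sigma(k)=r_\sigma\,\varphi(k)+r_\sigma^*\,\varphi(-k)$$

gives potentials $U_\uparrow$ and $U_\downarrow$.

Truncate both to $|x|\le b$. The potentials are integrable, so the Volterra equations for the Jost solutions show that the reflection amplitudes converge uniformly on the window as $b\to\infty$. Translating the interval to the edge of the spacer multiplies both amplitudes by the same phase.

The block is now given by $U=(U_\uparrow+U_\downarrow)/2$ and $h=(U_\downarrow-U_\uparrow)/2$. It is collinear, although $h$ may change sign. An offset $e|V|$ between the leads can be included as a downward ramp behind one block, whose reflection on the window tends to zero as the ramp is lengthened.

By continuity, $F$ and $\mathcal T$ approach the values of Sec. V A on the window. Outside it, $|F|\le2$ and $\mathcal T\le2$. For each $g$, the window can be chosen so that the weight $\int|w_L-w_R|\,dz$ outside it is an arbitrarily small fraction of $g|W|$. Thus $\tau_\infty$, $I_\infty$ and their ratio approach those of (24). Dominated convergence in $\theta$ gives the same for $E_{\rm RK}^\infty$.
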